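\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
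\newcommand{\cV}{\mathcal V}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Generalized Heegner cycles on the Drinfeld tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo and Pati expressed the weight derivative of an anticyclotomic $p$-adic $L$-function, at a newform whose level is exactly divisible by an inert prime $p$, in terms of generalized Heegner cycles on Mumford curves. We extend their formula to newforms which are supercuspidal at $p$, and so lie in no Coleman family. The cycles then live over Shimura curves uniformised by coverings of the $p$-adic upper half plane, and the $p$-adic $L$-function is a vector valued measure. We identify its value at every critical character of local sign $-1$ with the $p$-adic Abel-Jacobi images of two generalized Heegner cycles, and we compute the derivatives, in all directions, of the scalar $p$-adic $L$-functions obtained from it. For Coleman families we get the whole gradient of the two variable function, with no congruence condition, for $p$ inert or ramified.
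\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bertolini, Darmon and Prasanna \cite{BDP} defined generalized Heegner cycles and related their Abel-Jacobi images to values of an anticyclotomic $p$-adic $L$-function, for $p$ split in an imaginary quadratic field $K$. Another circle of results deals with a newform $f$ whose level is exactly divisible by a prime $p$ inert in $K$. The $p$-adic $L$-function is then built on a definite quaternion algebra and has an exceptional zero. Its derivative was computed in terms of Heegner points by Bertolini-Darmon \cite{BD1}, of Heegner cycles by Iovita-Spiess \cite{IS}, and of generalized Heegner cycles by Masdeu \cite{Ma}. The derivative along the weight was computed in \cite{BD2} and \cite{Sev}.

Longo and Pati \cite{LP} take $f$ of weight $k_0\geq4$ and restrict the two variable function of the Coleman family through $f$ to the translates of the central line by integers $j$ with $|j|<k_0/2$. For $j\equiv0\pmod{p+1}$, and for twists by class group characters, they show that the restriction vanishes at $k_0$ and that its derivative is a sum of Abel-Jacobi images of generalized Heegner cycles. In weight two there are related formulas for ramified $p$ \cite{LP2} and over totally real fields \cite{HM}. In all these works the local component $\pi_p$ of $f$ is special. This hypothesis enters twice: it makes the Shimura curve a Mumford curve, and it gives $f$ finite slope. The formulas at non-split primes in \cite{AI} and \cite{FW} concern quaternion algebras split at $p$, and thus the opposite local sign.

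The purpose of this paper is to remove the hypothesis that $\pi_p$ is special, together with the other restrictions just listed.

Let $f$ be a newform of even weight $k_0=2m+2\geq2$, level $N_f$ and trivial character, and let $p$ be any prime which does not split in $K$. Let $\cB$ be an indefinite quaternion algebra over $\Q$, ramified at $p$, which contains $K$ and to which $f$ transfers. Let $B\supset K$ be the definite algebra obtained by exchanging the invariants at $p$ and $\infty$. For an arbitrary tame level $U^p$ at which $f$ occurs, put
\[
S=B^\times\backslash\hat B^\times/\hat\Q^\times U^p,\qquad
\cG=\hat K^\times/K^\times\hat\Q^\times(U^p\cap\hat K^\times).
\]
Fix a set $\Xi\subset\hat K^\times$ of representatives of the finite group $\cG/K_p^\times$, with trivial components at $p$. We call a continuous character $\chi\colon\cG\to\C_p^\times$ \emph{critical} if its restriction to $K_p^\times$ is
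\begin{equation}\label{critical}
\chi_p(t)=\nu(t)\,(t/\bar t)^j,\qquad \nu\text{ of finite order},\quad j\in\Z,\quad |j|\leq m.
\end{equation}
We call it \emph{exceptional} if moreover $\nu^{-1}$ does not occur in $\pi_p$. By the theorem of Tunnell and Saito, this is the local sign condition under which the Heegner cycles attached to $(f,\chi)$ live over Shimura curves ramified at $p$.

Let $\cC[f,\chi]$ be the space of continuous functions $\phi\colon S\to\C_p$ which have the Hecke eigenvalues of $f$ and satisfy $\phi(\beta t)=\chi_p(t)^{-1}\phi(\beta)$ for $t\in K_p^\times$. Consider the linear form
\begin{equation}\label{period}
\cL_p(f,\chi)\colon\cC[f,\chi]\longrightarrow\C_p,\qquad
\phi\longmapsto\sum_{a\in\Xi}\chi(a)\phi(a).
\end{equation}
If $k_0\geq4$ or $\pi_p$ is supercuspidal, these linear forms are the values of a finite tuple of bounded measures on $\cG$, which is determined by the Waldspurger periods of classical forms (Proposition \ref{measure}). Applying \eqref{period} to an analytic family $\bphi$ of such functions, in which both $\chi$ and the Hecke eigenvalues may vary, gives a scalar $p$-adic $L$-function $L_p(\bphi)$. We call $\bphi$ a \emph{test family}. The functions of \cite{BD2}, \cite{Sev} and \cite{LP} come from particular test families.

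To an exceptional $\chi$ we attach two spaces $M^\pm$ of modular forms on the Shimura curves of $\cB$, with the eigenvalues of $f$, and two generalized Heegner cycles $\Delta_\chi^\pm$. There is one for each fixed point of $K_p^\times$ on the $p$-adic upper half plane. We also define a polynomial $Q_j$ and two explicit differential operators $\vartheta^\pm$ on $S$. Evaluation along the orbit of a CM point embeds $M^\pm$ in the space of functions on $S$. Our main result is the following.

\begin{theorem}\label{thmA}
Let $\chi$ be exceptional, and assume that $k_0\geq4$ or that $\pi_p$ is supercuspidal.
\begin{enumerate}
\item Every $\phi\in\cC[f,\chi]$ is locally analytic, and $\phi\mapsto(\vartheta^+\phi,\vartheta^-\phi)$ is an isomorphism $\cC[f,\chi]\simeq M^+\oplus M^-$.
\item For every $\phi\in\cC[f,\chi]$,
\[
\cL_p(f,\chi)(\phi)=\AJ_p(\Delta^+_\chi)(\vartheta^+\phi\otimes Q_j)+\AJ_p(\Delta^-_\chi)(\vartheta^-\phi\otimes Q_j).
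\]
\item If a test family $\bphi$ specialises to a classical form at $(f,\chi)$, then $L_p(\bphi)$ vanishes there. Its derivative along any tangent vector $\mathbf t$ is given by the formula in \textup{(2)} with $\phi=d\bphi(\mathbf t)$.
\end{enumerate}
\end{theorem}

See Theorem \ref{main} and Corollary \ref{derivative}. Proposition \ref{existence} provides test families with prescribed derivatives. Note that $\cL_p(f,\chi)$ determines the two Abel-Jacobi images separately. For an elliptic curve which is supercuspidal at $p$, it therefore detects the non-vanishing of the central derivative of the complex $L$-function (Corollary \ref{elliptic}).

For a Coleman family the forms $\vartheta^\pm d\bphi(\mathbf t)$ can be computed. Let $s$ be the local coordinate on the space of characters of $\cG$ such that $\chi_p(t)=(t/\bar t)^{s}$ for $t$ near $1$.

\begin{theorem}\label{thmB}
Suppose that $p$ divides $N_f$ exactly, let $k_0\geq2$, and let $\chi$ be exceptional. The two variable $p$-adic $L$-function $L_p$ of a Coleman family through $f$ vanishes at $(k_0,\chi)$, and at this point
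\[
dL_p=\AJ_p(\Delta_\chi^+)(h\otimes Q_j)\Bigl(\frac{dk}2+ds\Bigr)+\AJ_p(\Delta_\chi^-)(h\otimes Q_j)\Bigl(\frac{dk}2-ds\Bigr).
\]
Here $h$ is the transfer of $f$ to $\cB$ normalised by the family.
\end{theorem}

The coefficients of $dk$ and $ds$ give Theorems 1.1 and 1.2 of \cite{LP}. They now hold for all $|j|<k_0/2$, for ramified $p$, and for any tame conductor (see Remark \ref{comparison}). We do not prove Theorem \ref{thmA} when $k_0=2$ and $\pi_p$ is special. That case is outside the range of \cite{LP}, and for it we obtain only Theorem \ref{thmB}.

The proofs use neither semidefinite integrals nor $\cL$-invariants. We show that the Abel-Jacobi images of all the points in the orbit of a CM point form a locally analytic function on $S$, which is characterised by two differential equations. The $p$-adic Langlands correspondence then bounds the dimension of $\cC[f,\chi]$, and shows that these functions span it.

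Several of the ideas have precedents. Liu, Zhang and Zhang \cite{LZZ} treat $p$-adic logarithms as automorphic functions. Howe \cite{Ho} obtains $p$-adic automorphic forms by evaluating modular forms along supersingular CM orbits. The link between primitives on the Drinfeld tower and the $p$-adic Langlands correspondence is due to Breuil \cite{Br2} and Dospinescu-Le Bras \cite{DLB}. The restriction of supersingular representations to non-split tori was studied by Morra \cite{Mo}.

\section{Shimura curves}\label{sec2}

We keep the notation of the introduction, put $n=2m$, and fix embeddings of $\bar\Q\supset K$ in $\C$ and $\C_p$. Write
\[
\hat B^\times=G\times G^p,\qquad \hat\cB^\times=\cB_p^\times\times G^p,\qquad G=\GL_2(\Q_p).
\]
The finite parts of the transfers of $f$ to $B$ and $\cB$ are $\pi_p\otimes\pi^p$ and $\rho\otimes\pi^p$. Put $r=\dim(\pi^p)^{U^p}\geq1$. The symbol $[f]$ denotes the subspace on which the Hecke operators $T_\ell$, for $\ell$ outside a fixed finite set containing the bad primes, act as they do on $(\pi^p)^{U^p}$.

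\subsection{The $p$-adic uniformisation}
For an open compact subgroup $U\subset\hat\cB^\times$ whose prime-to-$p$ part is small enough, let $X_U$ be the Shimura curve of level $U$ and $\cA\to X_U$ the universal false elliptic curve. Let $\cH_p$ be the $p$-adic upper half plane. We use the following facts from the theory of Cerednik and Drinfeld (\cite[Chapitres II, III]{BC}, \cite[Chapters 3, 5, 6]{RZ}).
\begin{enumerate}
\item The Drinfeld tower $\cM$ is a tower of finite \'etale coverings of $\cH_p\times\Z$. It has a left action of $G$, continuous at each finite level, and a commuting right action of $\cB_p^\times$. The projection $\tau\colon\cM(\C_p)\to\cH_p(\C_p)$ is $G$-equivariant and is a torsor under $\cB_p^\times$.
\item There is a $\hat\cB^\times$-equivariant isomorphism of towers $(X_U^{\mathrm{an}})_U\simeq B^\times\backslash(\cM\times G^p)$. It makes $\tau$ a local coordinate on each $X_U$, defined over a finite extension of $\Q_p$.
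\item If $U$ is maximal at $p$, then $\cA$ extends to an abelian scheme over a proper $\Z_p$-model of $X_U$, with supersingular fibres in characteristic $p$.
\end{enumerate}

\subsection{Modular forms}
A modular form of weight $k_0$ is a section of $(\Omega^1)^{\otimes(m+1)}$ over some $X_{U,\C_p}$. We write its pull-back to $\cM\times G^p$ as $h(\zeta,b)\,d\tau^{m+1}$. Let $M[f]$ be the space of forms which are fixed by $\hat\Q^\times U^p$ and have the eigenvalues of $f$. By the Jacquet-Langlands correspondence and strong multiplicity one,
\[
M[f]\simeq\rho\otimes(\pi^p)^{U^p}.
\]
For $g\in G$ put $J(g,\tau)=d(g\tau)/d\tau$. For $\beta=(g,b)\in G\times G^p$ put
\[
h_\beta(\zeta)=J(g,\tau(\zeta))^{m+1}\,h(g\zeta,b).
\]
The $B^\times$-invariance of the form says that $h_\beta$ depends only on the coset $B^\times\beta$.

\subsection{$p$-adic automorphic forms}
The space $S$ is a finite union of quotients of $\PGL_2(\Q_p)$ by discrete cocompact subgroups. The group $G$ acts by right translation on the space $\cC$ of continuous functions $S\to\C_p$, and $\mathfrak g=\mathfrak{sl}_2(\C_p)$ acts on the locally analytic ones.

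Let $\cP_n$ be the space of homogeneous polynomials of degree $n$ in the column vector $\mathbf v=(x,y)$, with the action $(gQ)(\mathbf v)=\det(g)^mQ(g^{-1}\mathbf v)$. A function in $\cC$ is \emph{classical} if it is a locally algebraic vector. Equivalently, it is a sum of functions $(g,b)\mapsto\theta(g,b)(gQ)$, where $Q\in\cP_{n'}$ for some even $n'$ and $\theta$ is a $\cP_{n'}^\vee$-valued automorphic form on $B^\times$. Hence the classical part of $\cC[f]$ is
\begin{equation}\label{classical}
\cC[f]^{\mathrm{cl}}\simeq\cP_n\otimes\pi_p\otimes(\pi^p)^{U^p}.
\end{equation}

\subsection{CM points}\label{CM}
Let $z^+,z^-\in K_p$ be the fixed points of $K_p^\times$ on $\cH_p$, and put $u^\pm=x-z^\pm y$. We label them so that $u^+(t\mathbf v)=t\,u^+(\mathbf v)$ and $u^-(t\mathbf v)=\bar t\,u^-(\mathbf v)$. The polynomial
\[
Q_j=(u^+)^{m+j}(u^-)^{m-j}
\]
then satisfies $tQ_j=(t/\bar t)^{-j}Q_j$.

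Choose $\tilde z^\pm\in\cM(\C_p)$ above $(z^\pm,0)\in\cH_p\times\Z$. The field $K_p$ preserves the Hodge filtration at $z^\pm$, so it acts up to isogeny on the corresponding $p$-divisible group. Its action on the Tate module gives an embedding of algebras $\iota^\pm\colon K_p\to\cB_p$ with
\begin{equation}\label{iota}
t\,\tilde z^\pm=\tilde z^\pm\,\iota^\pm(t)\qquad(t\in K_p^\times).
\end{equation}
The point $[\tilde z^\pm,1]$ of $X_U$ corresponds to a false elliptic curve $A^\pm$ with CM by $K$.

For $h\in M[f]$ define $R_h^\pm\in\cC[f]$ by
\[
R_h^\pm(\beta)=h_\beta(\tilde z^\pm).
\]
Each map $h\mapsto R^\pm_h$ is injective. Indeed $G^p$ permutes the geometric components of $X_U$ transitively, so every component contains infinitely many points $[g\tilde z^\pm,b]$.

By \cite{Tu} and \cite{SaH}, a finite order character of $K_p^\times/\Q_p^\times$ occurs in exactly one of $\pi_p$ and $\rho$, with multiplicity one. For an exceptional $\chi$ as in \eqref{critical}, put
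\[
M^\pm=\{h\in M[f]:\ \iota^\pm(t)h=\nu(t)^{-1}h\text{ for all }t\in K_p^\times\}.
\]
Using \eqref{classical}, we obtain
\begin{equation}\label{TS}
\dim M^+=\dim M^-=r,\qquad \cC[f,\chi]\cap\cC[f]^{\mathrm{cl}}=0.
\end{equation}

\section{$p$-adic Abel-Jacobi maps}\label{sec3}

In this section we attach to a modular form $h$ a primitive $F_h$ which is compatible with all Hecke operators. No knowledge of the stable reduction of $X_U$ is needed.

\subsection{The \'etale and de Rham realisations}
Let $\LL_2$ be the local system of $\cB$-linear endomorphisms of trace zero of the rational Tate module of $\cA$. Let $\LL\subset\Sym^m\LL_2$ be the kernel of the Laplace operator of the trace form. This is the $m$-th Tate twist of the sheaf which the projector $\epsilon_\cA$ of \cite[\S10.1]{IS} cuts out of the cohomology of $\cA^m$. Its de Rham counterpart $\cV$ has a connection $\nabla$ and a filtration with jumps $-m,\dots,m$. A $\cB$-linear quasi-isogeny $\varphi$ induces by conjugation an isomorphism $\Ad(\varphi)$ between fibres. Thus $\LL$ and $\cV$ are $\hat\cB^\times$-equivariant.

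The universal $p$-divisible group on $\cM$ has constant isocrystal. So the pull-back of $\cV$ to $\cM\times G^p$ is $\cP_n\otimes\cO$ with the trivial connection, filtered by the order of vanishing at $\tau$ (\cite[\S5]{IS}). The group $B^\times$ acts on $\cP_n$ through $G$, and $\hat\cB^\times$ acts trivially on it. A modular form $h$ therefore defines
\[
\omega_h\in H^0(X_U,\Fil^m\cV^\vee\otimes\Omega^1),\qquad\langle\omega_h,Q\rangle=h\cdot Q(\tau,1)\,d\tau.
\]

\subsection{Definition of the primitive}
Let $P\in X_U(\bar\Q_p)$, and let $X$ be the geometric component containing $P$. We define $F_h(P)\in\cV_P^\vee$. By linearity we may assume that $h$, $P$ and $X$ are defined over a finite extension $L$ of $\Q_p$, which we enlarge when needed.

If $m=0$, let $\xi$ be the canonical class of $X$ divided by its degree. We put $F_h(P)=\log_{\omega_h}(P-\xi)$, using the logarithm of the Jacobian.

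If $m\geq1$, we have the Gysin sequence
\begin{equation}\label{gysin}
0\longrightarrow H^1(\bar X,\LL(1))\longrightarrow H^1(\bar X-P,\LL(1))\longrightarrow\LL_P\longrightarrow0.
\end{equation}
It is semistable for $L$ large (see the proof of Proposition \ref{primitive}). Applying $D_{\mathrm{st}}$ gives a sequence $0\to\mathsf D\to\mathsf E_P\to\mathsf V_P\to0$ of filtered Frobenius monodromy modules. Since $\cA_P$ has supersingular reduction, $\mathsf V_P$ is isoclinic of slope $0$.

The constituents of $H^1(\bar X,\LL(1))$ come from newforms of weight $k_0$ which are supercuspidal or special at $p$. By \cite{SaT}, those of the first kind are isoclinic of slope $-1/2$. Those of the second kind have slopes $0$ and $-1$, and non-zero monodromy $N$. Hence $N$ maps the slope $0$ part of $\mathsf D$ isomorphically onto its slope $-1$ part, which is also the slope $-1$ part of $\mathsf E_P$. It follows that the kernel of $N$ on the slope $0$ part of $\mathsf E_P$ maps isomorphically onto $\mathsf V_P$. This gives a section
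\[
\varsigma_P\colon\cV_P\longrightarrow H^1_\dR(X-P,\cV)(1)
\]
of the residue map. Let $\varsigma_P'$ be a section which respects the filtrations, and put
\begin{equation}\label{defF}
F_h(P)(v)=\langle\omega_h,\varsigma'_P(v)-\varsigma_P(v)\rangle.
\end{equation}
The Poincar\'e pairing is normalised as $\langle\omega,\eta\rangle=\sum\res\langle\int\omega,\eta\rangle$. Two choices of $\varsigma'_P$ differ by a map into $\Fil^{1-m}H^1_\dR(X,\cV)$, which is orthogonal to $\omega_h\in\Fil^{m+1}H^1_\dR(X,\cV^\vee)$. So \eqref{defF} is well defined. It is the Bloch-Kato logarithm of the extension \eqref{gysin}, paired with $\omega_h\otimes v$.

The transition maps of the tower are \'etale. Their trace maps are compatible with \eqref{gysin} and with $\xi$, and are adjoint to pull-back. Hence $F_h$ does not depend on $U$. By transport of structure, $h\mapsto F_h$ is $\hat\cB^\times$-equivariant.

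\subsection{Variation of the point}
The following argument is modelled on \cite[\S3]{BDP}.

\begin{proposition}\label{primitive}
Let $P_0\in X_U(\bar\Q_p)$. For every sufficiently large finite extension $L/\Q_p$ there is an open disc $\DD$ about $P_0$, on which $\cV$ has a basis of horizontal sections, such that
\[
F_h(P)(v)-F_h(P_0)(v)=\int_{P_0}^P\langle\omega_h,v\rangle
\]
for all $P\in\DD(L)$ and all horizontal sections $v$ of $\cV$ on $\DD$.
\end{proposition}

\begin{proof}
For $m=0$ this is a basic property of the logarithm, so let $m\geq1$. For $L$ large, $X$ has a semistable model over $\cO_L$ which maps to Drinfeld's model \cite{Liu}. After blowing up, we may assume that its components are smooth and that $P_0$ reduces to a smooth point. The abelian scheme $\cA$ extends to this model, so $\cV$ comes from a convergent $F$-isocrystal. Let $\DD$ be the residue disc of $P_0$. Let $\DD'\subset\DD$ be a closed disc containing $\DD(L)$, and put $W=X-\DD'$. For every $P\in\DD(L)$, restriction is an isomorphism
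\begin{equation}\label{restriction}
H^1_\dR(X-P,\cV)\simeq H^1_\dR(W,\cV).
\end{equation}
It takes the residue at $P$ to the residue along the annulus $\DD-\DD'$.

We use the comparison theorem of Faltings \cite{Fa} and Coleman-Iovita \cite{CI}, in the form given in \cite[\S3]{IS}. It says that \eqref{gysin} is semistable and corresponds to the de Rham Gysin sequence. It also computes Frobenius and monodromy on $H^1_\dR(X-P,\cV)$ from the Mayer-Vietoris sequence for the tubes of the components of the special fibre. The ingredients are the rigid cohomology of the components with the nodes and the reduction of $P$ removed, the residues and horizontal sections on the annuli above the nodes, and Coleman primitives on the tubes. All of them can be computed on $W$, and they involve $P$ only through its reduction. So the Frobenius monodromy structure which \eqref{restriction} induces on $H^1_\dR(W,\cV)$ is independent of $P$. The class $\varsigma_P(v)\in H^1_\dR(W,\cV)$ is then independent of $P$ as well.

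Represent $\varsigma_P(v)$ by a $\cV$-valued form $\eta_P$ on the affine curve $X-P$. We have shown that $\eta_P-\eta_{P_0}=\nabla w$ for a section $w$ of $\cV$ on $W$.

The form $\omega_h$ defines a class in $\Fil^{m+1}H^1_{\dR,c}(X-P,\cV^\vee)$. This class is orthogonal to $\varsigma_P'(v)\in\Fil^{1-m}H^1_\dR(X-P,\cV)$. Its pairing with $\eta_P$ is given by the residue formula, taken with the local primitive $H_P$ of $\omega_h$ which vanishes at $P$. Thus
\[
F_h(P)(v)=-\res_P\langle H_P,\eta_P\rangle.
\]
The primitives $H_P$ and $H_{P_0}$ are analytic on $\DD$, and $H_{P_0}-H_P$ is the horizontal section with value $H_{P_0}(P)$ at $P$. Moving both residues to the annulus, we get
\[
F_h(P)(v)-F_h(P_0)(v)=\langle H_{P_0},v\rangle(P)-\res_{\DD-\DD'}\langle H_{P_0},\nabla w\rangle.
\]
The first term is the integral in the statement. Integration by parts turns the second into $\res_{\DD-\DD'}\langle\omega_h,w\rangle$. This is zero by the residue theorem, because $\langle\omega_h,w\rangle$ is analytic on the wide open space $W$, which has a single end.
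\end{proof}

\section{Generalized Heegner cycles}\label{sec4}

In this section $\chi$ is an exceptional character.

\subsection{Definition of the cycles}
Let $A_0$ be a false elliptic curve with CM, let $P$ be a point of $X_U$, and let $\varphi\colon A_0\to\cA_P$ be a $\cB$-linear isogeny with kernel of order $d^2$. For $m\geq1$ we follow \cite[\S5.1]{LP}, but divide by a power of the degree:
\[
\Delta_\varphi=d^{-m}\,(\epsilon_\cA\times\epsilon_{A_0})\,\mathrm{Graph}(\varphi)^m\in\mathrm{CH}^{n+1}(\cA^m\times A_0^m)_\Q.
\]
This cycle is supported in the fibre above $P$, and its class in the cohomology of that fibre is $\Ad(\varphi)\in\Hom(\LL_{A_0},\LL_P)$. Its \'etale Abel-Jacobi class is thus the pull-back of \eqref{gysin} along $\Ad(\varphi)$; see \cite[\S7]{IS} and \cite[\S4.3, Lemma 5.4]{LP}. Taking the Bloch-Kato logarithm gives
\begin{equation}\label{AJ}
\AJ_p(\Delta_\varphi)(h\otimes v)=F_h(P)(\Ad(\varphi)v),\qquad v\in\cV_{A_0},
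\end{equation}
and this fixes our sign convention for $\AJ_p$. For $m=0$ we put $\Delta_\varphi=P-\xi$, and \eqref{AJ} still holds. A quasi-isogeny $\varphi$ is replaced by an integer multiple which is an isogeny. The choice of multiple does not affect \eqref{AJ}.

For $a\in\Xi$, the Hecke action gives a quasi-isogeny $\varphi_a^\pm$ from $A^\pm$ to the fibre of $\cA$ at $[\tilde z^\pm,a]$. The map $\Ad(\varphi^\pm_a)$ is the identity of $\cP_n$. We define
\[
\Delta_\chi^\pm=\sum_{a\in\Xi}\chi(a)\,\Delta_{\varphi_a^\pm}.
\]
The level $U$ is any level which fixes $M[f]$.

\subsection{Abel-Jacobi images as $p$-adic automorphic forms}
For $h\in M[f]$, $Q\in\cP_n$ and $\beta=(g,b)$, put
\[
I_h^\pm(Q)(\beta)=F_h(g\tilde z^\pm,b)(gQ).
\]
For $h\in M^\pm$ we abbreviate $I^\pm_h=I_h^\pm(Q_j)$. By \eqref{AJ},
\begin{equation}\label{sum}
\sum_{a\in\Xi}\chi(a)\,I_h^\pm(a)=\AJ_p(\Delta^\pm_\chi)(h\otimes Q_j).
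\end{equation}
Let $\partial^\pm\in\mathfrak g$ be the nilpotent element which acts on functions of $(x,y)$ as $u^\mp\,\partial/\partial u^\pm$. Define
\[
\vartheta^\pm=-\frac{(\partial^\pm)^{m\pm j+1}}{(m\pm j)!\,(z^\pm-z^\mp)^{n+1}}.
\]

\begin{proposition}\label{diffeq}
For $h\in M^\pm$, the function $I^\pm_h$ is locally analytic and belongs to $\cC[f,\chi]$. It satisfies
\[
\vartheta^\pm I_h^\pm=R_h^\pm,\qquad\vartheta^\mp I_h^\pm=0.
\]
\end{proposition}

\begin{proof}
Since $F_h$ is defined on $X_U$, the function $I_h^\pm(Q)$ is left $B^\times$-invariant. The map $h\mapsto I_h^\pm(Q)$ is $G^p$-equivariant, so $I_h^\pm(Q)$ has the tame level and the Hecke eigenvalues of $h$. By \eqref{iota} and the $\cB_p^\times$-equivariance of $F_h$,
\[
I_h^\pm(Q)(\beta t)=I^\pm_{\iota^\pm(t)h}(tQ)(\beta)\qquad(t\in K_p^\times).
\]
Hence the centre acts trivially, and $I_h^\pm(\beta t)=\chi_p(t)^{-1}I^\pm_h(\beta)$.

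Fix $(g_0,b)$. For $g$ near $g_0$, the point $[g\tilde z^\pm,b]$ of $X_U$ is the point near $[g_0\tilde z^\pm,b]$ with local coordinate $gz^\pm\in K_p$. These points are therefore defined over a single finite extension of $\Q_p$. Proposition \ref{primitive} gives, for $g$ near $g_0$,
\[
I_h^\pm(Q)(g,b)=F_h(g_0\tilde z^\pm,b)(gQ)+\int_{g_0z^\pm}^{gz^\pm}h\cdot(gQ)(\tau,1)\,d\tau.
\]
This is analytic in $g$.

We differentiate along $g=g_0\exp(c\mathfrak x)$ at $c=0$, for $\mathfrak x\in\mathfrak{sl}_2(\Q_p)$. The pull-back of $h\cdot(g_0Q)(\tau,1)\,d\tau$ by $g_0$ is $h_{(g_0,b)}\,Q(\tau,1)\,d\tau$. The linear form $\exp(c\mathfrak x)u^\pm$ vanishes at $\exp(c\mathfrak x)z^\pm$, so the derivative of $\exp(c\mathfrak x)z^\pm$ at $c=0$ is $-(\mathfrak xu^\pm)(z^\pm,1)$. Therefore
\begin{equation}\label{lie}
\mathfrak x\,I^\pm_h(Q)=I^\pm_h(\mathfrak xQ)-(\mathfrak xu^\pm)(z^\pm,1)\,Q(z^\pm,1)\,R_h^\pm.
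\end{equation}
By linearity this holds for all $\mathfrak x\in\mathfrak g$.

Consider the sign $+$; the other case is symmetric. As $\partial^-u^+=0$, formula \eqref{lie} gives $\partial^-I_h^+(Q)=I_h^+(\partial^-Q)$. Since $(\partial^-)^{m-j+1}Q_j=0$, we get $\vartheta^-I_h^+=0$. Next, $\partial^+I^+_h(Q)=I_h^+(\partial^+Q)$ whenever $u^+$ divides $Q$. Hence
\[
(\partial^+)^{m+j}I_h^+=(m+j)!\,I_h^+((u^-)^n).
\]
One more application of \eqref{lie} gives $\partial^+I_h^+((u^-)^n)=-(z^+-z^-)^{n+1}R_h^+$.
\end{proof}

These differential equations characterise $I^\pm_h$.

\begin{lemma}\label{unique}
A locally analytic $\phi\in\cC[f,\chi]$ with $\vartheta^+\phi=\vartheta^-\phi=0$ is zero.
\end{lemma}

\begin{proof}
Both $\partial^+$ and $\partial^-$ are nilpotent on $\phi$, hence locally nilpotent on $U(\mathfrak g)\phi$. Moreover $\phi$ is an eigenvector of $[\partial^+,\partial^-]$, which spans the Lie algebra of the torus. So $U(\mathfrak g)\phi$ is spanned by the vectors $(\partial^-)^{i}(\partial^+)^{i'}\phi$, and only finitely many of them are non-zero. This finite dimensional module has even weights, so it comes from an algebraic representation of $\PGL_2$. As $\phi$ is locally analytic and $S$ is compact, a small open subgroup of $G$ acts on the module through that representation. Thus $\phi$ is classical, and it is zero by \eqref{TS}.
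\end{proof}

\section{Restriction to the non-split torus}\label{sec5}

This section contains the auxiliary local result which bounds the dimension of $\cC[f,\chi]$. Let $E$ be a sufficiently large finite extension of $\Q_p$, with ring of integers $\cO$, uniformiser $\varpi$ and residue field $\F$. Put $\bar G=\PGL_2(\Q_p)$ and $T=K_p^\times/\Q_p^\times$. The compact group $T$ acts simply transitively on $\mathbb P^1(\Q_p)$.

Let $T^{(i)}=(\Z_p+p^i\cO_{K_p})^\times/\Z_p^\times$. Fix $e\geq1$ with $T^{(e)}\simeq\Z_p$, and a topological generator $\gamma$ of $T^{(e)}$. Put $\Omega=\F[[T]]$ and $Z=\gamma-1$. Then $\Omega$ is finite and free over $\F[[Z]]$.

\subsection{Representations modulo $p$}
The next lemma is a weak form of results of Morra \cite{Mo}. We give a proof valid for all $p$.

\begin{lemma}\label{modp}
Let $\bar\pi$ be an absolutely irreducible admissible smooth $\F$-representation of $\bar G$. Put $d(\bar\pi)=0$ if $\bar\pi$ is a character, $d(\bar\pi)=2$ if it is supersingular, and $d(\bar\pi)=1$ otherwise. Then the dual $\bar\pi^\vee$ is finitely generated over $\Omega$, and $\bar\pi^\vee[1/Z]$ is free of rank $d(\bar\pi)$ over $\Omega[1/Z]$.
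\end{lemma}

\begin{proof}
We use the classification of \cite{BL} and \cite{Br1}. Finite modules are killed by a power of $Z$, so they may be ignored. A principal series restricts to $T$ as the space of locally constant functions on $T$, whose dual is $\Omega$. This settles the non-supersingular cases.

A supersingular representation is the cokernel of the Hecke operator $\mathsf H$ on $\bigoplus_v\sigma_v$. Here $v$ runs over the vertices of the Bruhat-Tits tree, and $\sigma_v$ is a twist of $\Sym^c\F^2$, with $0\leq c\leq p-1$. The operator $\mathsf H$ is a sum of maps $\sigma_{v'}\to\sigma_v$ for adjacent vertices. The image of such a map is the line fixed by the unipotent subgroup of $\PGL_2(\F_p)$ corresponding to $v'$. The transposed maps have the same description.

View vertices as classes of lattices in $K_p$. Let $W_i$ be the sum of the $\sigma_v$ over the vertices with multiplier ring $\Z_p+p^i\cO_{K_p}$; we say that these vertices have level $i$. The group $T$ permutes them transitively, with stabiliser $T^{(i)}$. For $i\geq e$, a vertex of level $i$ has one neighbour of level $i-1$ and $p$ neighbours of level $i+1$. The generator $\gamma^{p^{i-e}}$ of $T^{(i)}$ permutes the latter cyclically. So it acts on $\sigma_v$ through a non-trivial unipotent element, that is, by a single Jordan block. Hence
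\[
W_i=\Ind_{T^{(i)}}^T\sigma_v\simeq\Omega/Z^{(c+1)p^{i-e}}.
\]
The $c$-th powers of $p$ pairwise non-proportional linear forms span $\Sym^c\F^2$. Thus the component $\mathsf H^-\colon W_{i+1}\to W_i$ is surjective. Dually, $\mathsf H^+\colon W_i\to W_{i+1}$ is injective.

Up to finite modules, $\bar\pi$ is the cokernel of $\mathsf H\colon\bigoplus_{i>e}W_i\to\bigoplus_{i\geq e}W_i$. This cokernel is the sum of two direct limits $\varinjlim C_i$, one for each parity of $i$. Here $C_e=W_e$, $C_{e+1}=W_{e+1}$, and
\[
C_{i+2}=\operatorname{coker}\bigl((\mathsf H^-,\mathsf H^+)\colon W_{i+1}\longrightarrow C_i\oplus W_{i+2}\bigr).
\]
By counting lengths, a surjection $\Omega/Z^a\to\Omega/Z^b$ has kernel generated by $Z^b$, and an injection $\Omega/Z^b\to\Omega/Z^a$ has image generated by $Z^{a-b}$. By induction, $W_i\to C_i$ is surjective and $C_i\simeq\Omega/Z^{c_i}$ for some $c_i$. Moreover $C_i\to C_{i+2}$ is injective, with non-zero cokernel $W_{i+2}/\mathsf H^+W_{i+1}$. The modules $\Omega/Z^{c_i}$ are self-dual, being induced from Jordan blocks. So the dual of each direct limit is an inverse limit of modules $\Omega/Z^{c_i}$ under surjections, with $c_i\to\infty$. It is therefore isomorphic to $\Omega$.
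\end{proof}

\subsection{Banach representations}
An absolutely irreducible admissible unitary Banach representation $\Pi$ of $\bar G$ over $E$ is \emph{non-ordinary} if it is not a subquotient of a unitary principal series. Let $\Pi^\circ$ be the unit ball of such a $\Pi$, and put $\bar\Pi=\Pi^\circ/\varpi$. By \cite{CDP}, $\bar\Pi$ has finite length, and Colmez's functor takes $\Pi$ to a two dimensional Galois representation. This functor is exact and takes $\bar\pi$ to a representation of dimension $d(\bar\pi)$ \cite{Col}. So the numbers $d(\bar\pi)$ of the constituents of $\bar\Pi$ add up to $2$.

\begin{proposition}\label{ranktwo}
If $\Pi$ is non-ordinary, its dual $\Pi^*$ is free of rank two over $\cO[[T]][1/p]$.
\end{proposition}

\begin{proof}
Let $\mathsf M=\Hom_\cO(\Pi^\circ,\cO)$, so that $\mathsf M/\varpi=\bar\Pi^\vee$. By Lemma \ref{modp} and Nakayama's lemma, $\mathsf M$ is finitely generated over $\cO[[T]]$. After localising $\cO[[Z]]$ at $(\varpi)$, it is $\varpi$-torsion free and its reduction is free of rank two over $\Omega[1/Z]$. Hence $\Pi^*$ has generic rank two on every factor of $\cO[[T]][1/p]$. This ring is a product of principal ideal domains, so it remains to exclude torsion.

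If there is torsion, then after enlarging $E$ we find a functional $\ell$ with $\ell(\Pi^\circ)=\cO$ and $\ell(tv)=\psi(t)\ell(v)$, for a continuous character $\psi$ of $T$. We claim that $\ell(gv)\to0$ as $g\to\infty$ in $\bar G$, for every $v$.

Suppose not. Since $\mathsf M$ is weakly compact and metrisable, there is a sequence $g_i\to\infty$ such that $\ell\circ g_i$ converges weakly to some $\ell_\infty\neq0$. Let $\delta\in K_p^\times$ have trace zero. Its conjugacy class is closed and its centraliser in $\bar G$ is compact, so $g_i^{-1}\delta g_i\to\infty$. Passing to a subsequence, choose $c_i\to0$ in $\Q_p$ such that $c_ig_i^{-1}\delta g_i$ tends to a matrix $\mathfrak n\neq0$. Then $\mathfrak n^2=0$. For $c\in\Q_p$, the elements $t_i=1+cc_i\delta$ tend to $1$, while $g_i^{-1}t_ig_i\to1+c\mathfrak n$. Hence $\ell_\infty$ is invariant under the unipotent group $\mathcal N=1+\Q_p\mathfrak n$.

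The space $\mathsf M^{\mathcal N}/\varpi$ embeds in the dual of the Jacquet module $\bar\Pi_{\mathcal N}$, which is finite dimensional \cite[\S VII.1]{Col}. So $(\Pi^*)^{\mathcal N}$ is finite dimensional and non-zero. After enlarging $E$, it contains an eigenvector for the Borel subgroup normalising $\mathcal N$. Frobenius reciprocity then embeds $\Pi$ in a unitary principal series. This contradiction proves the claim.

By the claim, $v\mapsto(g\mapsto\ell(gv)\bmod\varpi)$ maps $\bar\Pi$ onto a non-zero representation $\bar\Pi'$ made of compactly supported functions on $\bar G$. Translating one non-zero function far away, we obtain infinitely many non-zero $T$-submodules of $\bar\Pi'$ with pairwise disjoint supports. Each contains a non-zero vector fixed by the pro-$p$ group $T^{(e)}$. But the dual of $\bar\Pi'$ is a submodule of $\bar\Pi^\vee$, so it is finitely generated over $\F[[Z]]$. The $T^{(e)}$-invariants of $\bar\Pi'$ are thus finite dimensional, a contradiction.
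\end{proof}

\section{Anticyclotomic $p$-adic $L$-functions}\label{sec6}

Except in \S\ref{coleman}, we assume in this section that $k_0\geq4$ or that $\pi_p$ is supercuspidal. The Galois representation of $f$ is then absolutely irreducible at $p$. In the supercuspidal case this follows from \cite{SaT}. In the special case, the only non-trivial proper Frobenius monodromy submodule is $\ker N$, and its slope $m$ differs from both Hodge numbers $0$ and $2m+1$.

\subsection{The vector valued $p$-adic $L$-function}
Let $\TT$ be the completed $\cO$-algebra generated by the operators $T_\ell$ on $C(S,\cO)$. It is reduced, semilocal and noetherian, and it carries a two dimensional Galois pseudo-representation. We need the following form of local-global compatibility.

\begin{theorem}[Pan, Pa\v{s}k\=unas-Tung]\label{LG}
\begin{enumerate}
\item For every maximal ideal $\mathfrak m$ of $\TT$, the representation $C(S,\F)[\mathfrak m]$ of $G$ has finite length.
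\item Let $\mathfrak q$ be a maximal ideal of $\TT[1/p]$ whose Galois representation is absolutely irreducible at $p$. Then $C(S,E)[\mathfrak q]\simeq\Pi^{\oplus r_{\mathfrak q}}$ with $1\leq r_{\mathfrak q}<\infty$, where $\Pi$ is absolutely irreducible and non-ordinary over the residue field of $\mathfrak q$.
\end{enumerate}
\end{theorem}

For $p\geq5$ see \cite[\S3.5]{Pan}. For every $p$, \cite[\S7]{PT} deduces these statements from the equality of two actions of the local pseudo-deformation ring: one through $\TT$, and one through the centre of the category of representations of $G$. Pan's proof of this equality applies to all $p$ once the second action is defined, which is done in \cite[Theorem 1.2]{PT}. Namely, the equality holds on twists of classical forms of regular principal series type at $p$ by \cite{BB}, \cite{BE} and \cite{SaT}, and these span a dense subspace by \cite[\S2]{CDP}.

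Let $\mathbb M$ be the dual of $C(S,E)$, with the contragredient action of $T$, and let $\ev_\beta\in\mathbb M$ be evaluation at $\beta$. The map $T\to\cG$ has finite kernel and open image.

\begin{definition}
The \emph{vector valued anticyclotomic $p$-adic $L$-function} is
\[
\cL_p=\sum_{a\in\Xi}\ev_a\otimes[a]\ \in\ \mathbb E:=\mathbb M\otimes_{\cO[[T]]}\cO[[\cG]].
\]
\end{definition}

Since $\ev_{at}=t^{-1}\ev_a$, it does not depend on $\Xi$. By Theorem \ref{LG}(1), Lemma \ref{modp} and Nakayama's lemma, $\mathbb E$ is finitely generated over $\TT[[\cG]][1/p]$. Its fibre at $(f,\chi)$ is the dual of $\cC[f,\chi]$, and the image of $\cL_p$ in this fibre is \eqref{period}.

If $\chi$ is critical and $\phi$ is classical, then \eqref{period} is the toric period of an automorphic form against the Hecke character with $p$-adic avatar $\chi$. By Waldspurger's formula \cite{Wa}, it is a square root of the central value $L(f/K,\chi,k_0/2)$, up to local factors and a period. The same holds at the other cuspidal classical points of $\TT$. The next proposition shows that these periods determine the image $\cL_p(f)$ of $\cL_p$ in the specialisation $\mathbb E_f$ of $\mathbb E$ at $f$. Write $r_f$ for the multiplicity in Theorem \ref{LG}(2) at $f$.

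\begin{proposition}\label{measure}
We have $r_f\leq r$, and $\mathbb E_f$ is free of rank $2r_f$ over $\cO[[\cG]][1/p]$. An element of $\mathbb E_f$ is determined by its values on classical forms at critical characters.
\end{proposition}

\begin{proof}
By \eqref{classical}, the locally algebraic vectors of $\Pi^{\oplus r_f}$ form a representation of length $r\geq1$. So $\Pi$ has non-zero locally algebraic vectors, and $r_f\leq r$. As $\Pi$ is irreducible, $\cC[f]^{\mathrm{cl}}$ is dense in $\cC[f]$. Freeness follows from Proposition \ref{ranktwo}.

Write an element of $\mathbb E_f$ as $\sum_{a\in\Xi}\ell_a\otimes[a]$, with functionals $\ell_a$ invariant under the kernel of $T\to\cG$. Suppose that all its values on classical forms vanish. Twisting by the characters of $\cG/K_p^\times$, we see that each $\ell_a$ kills every classical $T$-eigenvector. These span $\cC[f]^{\mathrm{cl}}$, so $\ell_a=0$.
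\end{proof}

\subsection{The value at an exceptional character}
By \eqref{TS}, no non-zero classical form is available at an exceptional character. The following theorem gives parts (1) and (2) of Theorem \ref{thmA}, where $h\in M^\pm$ was identified with $R_h^\pm$.

\begin{theorem}\label{main}
Let $\chi$ be exceptional. Every $\phi\in\cC[f,\chi]$ is locally analytic, and there are unique $h^\pm\in M^\pm$ with $\vartheta^\pm\phi=R^\pm_{h^\pm}$. The map $\phi\mapsto(h^+,h^-)$ is an isomorphism onto $M^+\oplus M^-$, and
\[
\cL_p(f,\chi)(\phi)=\AJ_p(\Delta_\chi^+)(h^+\otimes Q_j)+\AJ_p(\Delta^-_\chi)(h^-\otimes Q_j).
\]
\end{theorem}

\begin{proof}
Consider the map
\[
M^+\oplus M^-\longrightarrow\cC[f,\chi],\qquad(h^+,h^-)\longmapsto I^+_{h^+}+I^-_{h^-}.
\]
By Proposition \ref{diffeq}, its image consists of locally analytic functions, and $\vartheta^\pm$ takes $I^+_{h^+}+I^-_{h^-}$ to $R^\pm_{h^\pm}$. It is therefore injective, by \S\ref{CM}. Its source has dimension $2r$ by \eqref{TS}. Its target has dimension $2r_f\leq2r$ by Proposition \ref{measure}. So it is an isomorphism, and $r_f=r$. The formula now follows from \eqref{sum}.
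\end{proof}

\begin{remark}
The functions $I_h^\pm$ lie in the closure of $\cC[f]^{\mathrm{cl}}$. So the Abel-Jacobi images in Theorem \ref{main} are $p$-adic limits of linear combinations of Waldspurger periods of $f$.
\end{remark}

\begin{corollary}\label{elliptic}
Let $f$ correspond to an elliptic curve $\mathcal E/\Q$, with $\pi_p$ supercuspidal, and let $\chi^2=1$. Assume that $\Hom_{\hat K^\times}(\rho\otimes\pi^p,\chi)\neq0$. Then, for $U^p$ small enough,
\[
\cL_p(f,\chi)\neq0\quad\Longleftrightarrow\quad L'(\mathcal E/K,\chi,1)\neq0.
\]
\end{corollary}

\begin{proof}
The assumption at $p$ says that $\chi$ is exceptional. Let $\omega$ be an invariant differential on $\mathcal E$. Since $\nu^2=1$, the space $M^\pm$ is spanned by forms $q^*\omega$, where $q\in\Hom(\mathrm{Jac}(X_U),\mathcal E)\otimes\Q$. For such a form,
\[
\AJ_p(\Delta^\pm_\chi)(q^*\omega\otimes1)=\log_\omega q(\Delta_\chi^\pm).
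\]
This vanishes exactly when the Heegner point $q(\Delta_\chi^\pm)$ is torsion. By \cite[Theorem 1.2]{YZZ}, one of these points has infinite order, for $U^p$ small enough, if and only if $L'(\mathcal E/K,\chi,1)\neq0$. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Scalar $p$-adic $L$-functions and their derivatives}

\begin{definition}
Let $Y$ be a rigid space over $\C_p$, with a continuous character $\bchi\colon\cG\to\cO(Y)^\times$. A \emph{test family} is a continuous function $\bphi\colon S\to\cO(Y)$, together with elements $\mathbf a_\ell\in\cO(Y)$, such that
\begin{equation}\label{family}
T_\ell\bphi=\mathbf a_\ell\bphi,\qquad\bphi(\beta t)=\bchi_p(t)^{-1}\bphi(\beta).
\end{equation}
Its $p$-adic $L$-function is $L_p(\bphi)=\sum_{a\in\Xi}\bchi(a)\bphi(a)\in\cO(Y)$.
\end{definition}

At a point where $\bphi$ is classical, $L_p(\bphi)$ is a Waldspurger period. The next statement is part (3) of Theorem \ref{thmA}.

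\begin{corollary}\label{derivative}
Let $y_0\in Y$ be a point where $(\mathbf a_\ell)$ and $\bchi$ specialise to the eigenvalues of $f$ and to an exceptional $\chi$. Assume that $\bphi$ is classical at $y_0$. Then $L_p(\bphi)(y_0)=0$. For a tangent vector $\mathbf t$ at $y_0$ there are unique $h^\pm\in M^\pm$ with $\vartheta^\pm d\bphi(\mathbf t)=R^\pm_{h^\pm}$, and
\[
dL_p(\bphi)(\mathbf t)=\AJ_p(\Delta_\chi^+)(h^+\otimes Q_j)+\AJ_p(\Delta_\chi^-)(h^-\otimes Q_j).
\]
\end{corollary}

\begin{proof}
By \eqref{TS}, $\bphi$ vanishes at $y_0$. Differentiating \eqref{family} then shows that $d\bphi(\mathbf t)\in\cC[f,\chi]$. In the same way $dL_p(\bphi)(\mathbf t)=\cL_p(f,\chi)(d\bphi(\mathbf t))$. Apply Theorem \ref{main}.
\end{proof}

Let $\hat\cG$ be the space of characters of $\cG$, which is a finite union of open discs. Let $\mathcal X$ be the rigid space attached to $\TT$.

\begin{proposition}\label{existence}
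\begin{enumerate}
\item There is a test family over $\hat\cG$, with the eigenvalues of $f$, which is classical at all critical characters and non-zero at the non-exceptional ones. Its $s$-derivative at each exceptional $\chi$ can be any prescribed element of $\cC[f,\chi]$.
\item Suppose that $r=1$, and let $\chi$ be exceptional. Every linear map from the tangent space of $\mathcal X\times\hat\cG$ at $(f,\chi)$ to $\cC[f,\chi]$ is the differential of a test family, defined near $(f,\chi)$, which vanishes at that point.
\end{enumerate}
\end{proposition}

\begin{proof}
A $\TT[[\cG]]$-linear map $\alpha\colon\mathbb E\to\cO(Y)$ gives the test family $\beta\mapsto\alpha(\ev_\beta\otimes1)$, whose $p$-adic $L$-function is $\alpha(\cL_p)$.

(1) By Proposition \ref{measure}, the spaces $\cC[f,\chi]$ are the fibres of a trivial vector bundle on $\hat\cG$, whose sections are test families. The critical characters are the zeros of $\prod_{|j|\leq m}(s-j)$. As $\hat\cG$ is Stein, the $1$-jets of a section at all these points can be prescribed.

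(2) The locus where the Galois representation is absolutely irreducible at $p$ is Zariski open. Over it, the fibres of $\mathbb E$ have dimension $2r_{\mathfrak q}\geq2$, by Theorem \ref{LG} and Proposition \ref{ranktwo}. At $(f,\chi)$ the dimension is $2$, so by semicontinuity it is $2$ nearby. Since $\TT[[\cG]][1/p]$ is reduced, $\mathbb E$ is free of rank two near $(f,\chi)$. A basis of $\cC[f,\chi]$ thus extends to two test families. We take a combination of them whose coefficients vanish at $(f,\chi)$ and have the required differentials.
\end{proof}

In part (2) the form $f$ is deformed along $\mathcal X$, which takes the place of the weight disc when $f$ has infinite slope.

\subsection{Two variable $p$-adic $L$-functions of Coleman families}\label{coleman}
Now let $k_0\geq2$ be arbitrary, and suppose that $p$ divides $N_f$ exactly. Then $\pi_p=\mathrm{St}\otimes\mu$ and $\rho=\mu\circ\mathrm{Nrd}$, where $\mu$ is unramified and $\mu(p)=a_p(f)/p^m=\pm1$. A critical character is exceptional exactly when $\nu(t)=\mu(t\bar t)$.

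Let $\mathcal U$ be a small affinoid disc of weights about $k_0$, and let $a_p(k)$ be the $U_p$-eigenvalue of a Coleman family through $f$. Define $\lambda\colon\Q_p^\times\to\cO(\mathcal U)^\times$ by
\[
\lambda(p)=a_p(k),\qquad\lambda(c)=c^m\langle c\rangle^{(k-k_0)/2}\quad(c\in\Z_p^\times).
\]
Let $\mathcal I(\lambda)$ be the space of locally analytic functions $H\colon\Q_p^2-\{0\}\to\cO(\mathcal U)$ with $H(c\mathbf v)=\lambda(c)^2H(\mathbf v)$. The group $G$ acts by $(gH)(\mathbf v)=\lambda(\det g)H(g^{-1}\mathbf v)$. By a \emph{Coleman family on $B$} through $f$ we mean a continuous $\cO(\mathcal U)$-linear $G$-equivariant map
\[
\Theta\colon\mathcal I(\lambda)\longrightarrow C(S,\cO(\mathcal U))
\]
on whose image the $T_\ell$ act by scalars that specialise at $k_0$ to the eigenvalues of $f$.

This is a reformulation of the measure valued forms of \cite{BD2}, \cite{Sev} and \cite[\S6.1]{LP}. Those give distributions $\mu_L$ on the sets $L'$ of primitive vectors of the lattices $L\subset\Q_p^2$. The $U_p$-equation says that $\mu_{L_2}=a_p(k)\mu_{L_1}$ on $L_1'\cap L_2'$ when $L_2$ has index $p$ in $L_1$. Hence
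\[
\Theta(H)(g)=a_p(k)^{-\ord_p\det L}\int_{L'}gH\,d\mu_L
\]
does not depend on $L$, and it defines a map as above.

Let $\Theta_0$ be the specialisation of $\Theta$ at $k_0$, where $\lambda$ becomes $c\mapsto\mu(c)c^m$. It kills the polynomials, because \eqref{classical} has no non-zero finite dimensional subrepresentation. For $\tau\in\cH_p$ put $\kappa_\tau=y^{n+1}/(\tau y-x)$. Comparing polar parts, we find
\[
g\kappa_\tau\equiv\mu(\det g)\,J(g,\tau)^{m+1}\kappa_{g\tau}\pmod{\cP_n}.
\]
Put $\varepsilon(\zeta)=\mu(p)^i$ for $\zeta\in\cM$ above $\cH_p\times\{i\}$, so that $\varepsilon(g\zeta)=\mu(\det g)\varepsilon(\zeta)$. Define the rigid analytic function
\[
h(\zeta,b)=\varepsilon(\zeta)\,\Theta_0(\kappa_{\tau(\zeta)})(1,b).
\]
This is Teitelbaum's Poisson transform \cite{Te}. The congruence gives $h_\beta(\zeta)=\varepsilon(\zeta)\Theta_0(\kappa_{\tau(\zeta)})(\beta)$, which depends only on $B^\times\beta$. So $h$ is a modular form. It lies in $M[f]=M^+=M^-$, and
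\begin{equation}\label{poisson}
R_h^\pm=\Theta_0(\kappa_{z^\pm}).
\end{equation}

Let $\chi$ be exceptional. Let $Y$ be the product of $\mathcal U$ with a disc about $\chi$ in $\hat\cG$, with universal character $\bchi$, and extend scalars to $\cO(Y)$. The function
\[
\mathbf Q=\lambda(u^+u^-)\,\bchi_p(u^+)
\]
belongs to $\mathcal I(\lambda)$ and satisfies $t\mathbf Q=\bchi_p(t)^{-1}\mathbf Q$. So $\bphi=\Theta(\mathbf Q)$ is a test family. The \emph{two variable $p$-adic $L$-function} is $L_p=L_p(\bphi)$.

\begin{theorem}\label{gradient}
The family $\bphi$ vanishes at $y_0=(k_0,\chi)$, and at this point
\[
d\bphi=I_h^+\Bigl(\frac{dk}2+ds\Bigr)+I_h^-\Bigl(\frac{dk}2-ds\Bigr).
\]
Consequently Theorem \ref{thmB} holds.
\end{theorem}

\begin{proof}
At $y_0$ the function $\mathbf Q$ is the polynomial $Q_j$, so $\bphi$ vanishes there. Let $\mathbf t$ be a tangent vector at $y_0$. Differentiating \eqref{family} shows that $\phi=d\bphi(\mathbf t)$ lies in $\cC[f,\chi]$. Since $\mathbf Q$ is a locally analytic vector, $\bphi$ is a locally analytic $\cO(Y)$-valued function. Thus $\phi$ is locally analytic, and the action of $\mathfrak g$ commutes with differentiation along $\mathbf t$.

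Put $w^\pm=k/2-1\pm s$ and $e^\pm=w^\pm(y_0)=m\pm j$. We have $u^\pm\,\partial\mathbf Q/\partial u^\pm=w^\pm\mathbf Q$. Hence
\[
(\partial^\pm)^{e^\pm+1}\bphi=w^\pm(w^\pm-1)\cdots(w^\pm-e^\pm)\;\Theta\bigl((u^\mp/u^\pm)^{e^\pm+1}\mathbf Q\bigr).
\]
The factor $w^\pm-e^\pm$ vanishes at $y_0$. Differentiating along $\mathbf t$ gives
\[
(\partial^\pm)^{e^\pm+1}\phi=e^\pm!\;dw^\pm(\mathbf t)\;\Theta_0\bigl((u^\mp)^{n+1}/u^\pm\bigr).
\]
Since $u^\mp=u^\pm+(z^\pm-z^\mp)y$, we have
\[
(u^\mp)^{n+1}/u^\pm\equiv-(z^\pm-z^\mp)^{n+1}\kappa_{z^\pm}\pmod{\cP_n}.
\]
By \eqref{poisson}, it follows that $\vartheta^\pm\phi=dw^\pm(\mathbf t)R_h^\pm$. By Proposition \ref{diffeq}, both $\vartheta^+$ and $\vartheta^-$ kill
\[
\phi-dw^+(\mathbf t)\,I_h^+-dw^-(\mathbf t)\,I_h^-.
\]
This function is zero by Lemma \ref{unique}. Summing over $\Xi$ and using \eqref{sum} gives Theorem \ref{thmB}.
\end{proof}

\begin{remark}\label{comparison}
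The identity of Theorem \ref{gradient} involves only the local character $\bchi_p$. Let $p$ be inert and take $\bchi_p(t)=\langle t/\bar t\rangle^{s}$. The values of $\bphi$ at CM points are then the partial $p$-adic $L$-functions of \cite{LP} at $(k,k/2+s)$, up to non-vanishing normalising factors. At $s=j$ we have $\nu=1$ exactly when $p+1$ divides $j$, which is the congruence required in \cite{LP}. For the other values of $j$, the exceptional zero lies on the branch $\bchi_p(t)=(t/\bar t)^j\langle t/\bar t\rangle^{s-j}$. The Atkin-Lehner sign in \cite{LP} reflects a different choice of point above $z^-$.
\end{remark}

\end{document}
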